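# Optimal Measurement Time for the Residual Excited-State Population of a Transmon Qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superconducting qubits are now cold enough that their residual excited-state population $P$ is difficult to resolve. At fixed readout noise, the Rabi population measurement of Jin *et al.* and its successors need a time proportional to $P^{-2}$ to reach a given relative precision. The quantum limit scales as $P^{-1}$, but the known schemes that reach it assume ideal detection. We prove two results for noisy detection. First, for a two-level qubit with decay rate $\Gamma$ and measurement rate $\kappa\ne\Gamma$, the optimal time over all pulses, resets and feedback is of order $P^{-1-\min(1,\Gamma/\kappa)}$. Second, pumping the first excited state to the second removes this obstruction. An exact extension of the Rabi population formula then attains the quantum limit, including its prefactor, for every $\kappa>0$. The pump rate need only grow faster than $\ln(1/P)$. The work is theoretical.

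---

The residual excitation of a superconducting qubit limits its initialization and sets its dark-count rate as a detector. It also reveals how well the device is thermalized. Each improvement in thermalization, however, makes it harder to measure.

Building on Geerlings *et al.* [1], Jin *et al.* [2] introduced a two-point measurement of the Rabi oscillation between the excited states $|e\rangle$ and $|f\rangle$ of a transmon. They found that the population saturates near 0.1%, with an error of 0.04% after about eight hours of averaging. Versions of this method remain in use at the lowest populations [3,4]. One recent measurement took 84 hours to reach an error of $1.4\times10^{-4}$ [4]. Alternatives use noise spectra [5], correlations between readouts [6], permutations of three levels [7], or single-shot histograms [8]. At fixed readout noise, the absolute error of each method stays finite as $P\to0$, so the time needed for a given relative error grows as $P^{-2}$.

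Theory permits much less. Sekatski and Perarnau-Llobet derived the quantum limit for Markovian thermometry and attained it with ideal detection [9]. Boeyens *et al.* solved ideal continuous monitoring, and found numerically that detector noise prevents saturation of their bound [10]. Efficient estimators are known for an uncontrolled telegraph signal in white noise [11]. Readout errors are also known to limit weak-signal sensing, and to be reducible by operations applied before detection [12–14]. To our knowledge, the optimal dependence on $P$ at a finite measurement rate has not been determined, nor has the quantum limit been shown to be attainable with one noisily measured transmon.

In this Letter, we settle both questions. The proofs not given in the main text are in the supplementary material.

Let the qubit be excited from $|g\rangle$ to $|e\rangle$ at an unknown rate $r$, and decay at rate $\Gamma$. Then

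$$T_1=\frac1{\Gamma+r},\qquad P=rT_1. \tag{1}$$

The excitation need not be thermal. We treat the relaxation as calibrated, since this takes a vanishing fraction of the time as $P\to0$.

If a long run of total duration $t$ gives $P$ with relative standard error $\delta$, we call $\mathcal C=t\delta^2$ the *cost* of the protocol. Our lower bounds on $\mathcal C$ are Cramér–Rao bounds for locally unbiased estimators. Our upper bounds are central-limit variances of explicit estimators. As usual in local estimation, a protocol may be tuned using a preliminary estimate of $P$.

Suppose a parameter enters a master equation only through the rates $\gamma_j$ of jump operators $L_j$. Reference [9] shows that the quantum Fisher information is then at most $t\|\sum_j(\partial\gamma_j)^2\gamma_j^{-1}L_j^\dagger L_j\|$, for arbitrary controls and ancillas. For the parameter $\ln r$, with all other rates fixed, this equals $rt$. The quantum limit is therefore

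$$\mathcal C\ge(1-P)^2\,\frac{T_1}{P}. \tag{2}$$

We describe dispersive readout by the standard diffusive measurement of $n=|e\rangle\langle e|$ [15], with record

$$dY=\sqrt{2k(t)}\,\langle n\rangle\,dt+dB,\qquad 0\le k(t)\le\kappa. \tag{3}$$

Here $B$ is a Wiener process and $\kappa$ is the largest available measurement rate. Any detection efficiency and any Markovian pure dephasing are allowed.

A *two-level protocol* may vary $k(t)$, apply arbitrarily fast unitaries on $\{|g\rangle,|e\rangle\}$, and reset the qubit instantly and perfectly. All these choices may depend on the past record. The initial state is independent of $r$, so time spent thermalizing is counted.

**Theorem 1.** *Fix $\Gamma$ and $\kappa\ne\Gamma$. As $P\to0$, the least cost over all two-level protocols is*

$$\mathcal C=\Theta\!\left(T_1P^{-\nu}\right),\qquad \nu=1+\min(1,\Gamma/\kappa), \tag{4}$$

*with constants depending only on $\Gamma/\kappa$. At $\kappa=\Gamma$, the least cost is $T_1P^{-2+o(1)}$.*

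There is thus a threshold at $\kappa=\Gamma$. Below it, plain averaging has the optimal scaling. Above it, a sequential test improves on the $P^{-2}$ law. No two-level protocol reaches the scaling of Eq. (2) at any finite $\kappa$.

The exponent has a simple interpretation. An excitation is recognized only if it raises the likelihood ratio by about $1/P$ before decaying, and this has probability of order $P^{\Gamma/\kappa}$. Such power-law tails are familiar from random multiplicative recursions [16]. The sequential test follows Wald [17], and tests of this kind have been used for qubit readout [18]. The main work is to prove that coherent feedback cannot do better.

Since the obstruction is the short life of an excitation, we next prolong that life. We apply an incoherent pump from $|e\rangle$ to $|f\rangle$ at rate $W$, leaving $|g\rangle$ undriven. Such a pump can be made by driving the sideband $|e,0\rangle\to|f,1\rangle$ and letting the cavity photon escape. If $|f\rangle$ decays to $|e\rangle$ at rate $\Gamma_f\ll W$, an excitation survives for about $T_1W/\Gamma_f$. Excited population then accumulates while the readout is off.

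Pulsed shelving in higher levels is an established aid to readout [19,20]. Cavity-assisted pumping is used in photon counters [21], and thermal machines have been proposed as thermometers [22]. What we need in addition is a way to recover the *unpumped* population without calibrating the pump or the readout.

Each shot begins in the stationary state $(1-P)|g\rangle\langle g|+P|e\rangle\langle e|$, as assumed in Ref. [2]. We pump for a time $s$ and then read out. Let $S(s)$ be the mean outcome, and let $R(s)$ be the mean outcome when a $\pi$ pulse first swaps $|g\rangle$ and $|e\rangle$. For a chosen pump time $\tau$, define

$$A_{\rm sig}=S(\tau)-S(0),\qquad A_{\rm ref}=R(\tau)-R(0)+\frac1{T_1}\int_0^\tau[R(s)-S(s)]\,ds. \tag{5}$$

Let $\mathcal L$ be the time-independent generator with the pump on. Assume only that the ground state is still left by the same process:

$$\mathcal L(|g\rangle\langle g|)=r\,(|e\rangle\langle e|-|g\rangle\langle g|). \tag{6}$$

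Write $m_g(s)$ and $m_e(s)$ for the mean outcomes starting from $|g\rangle$ and $|e\rangle$, and put $\Delta=m_e-m_g$. Equation (6) gives $dm_g/ds=r\Delta$. Also $S=m_g+P\Delta$ and $R=m_g+(1-P)\Delta$. Substituting into Eq. (5) and using $r=P/T_1$, we find

$$A_{\rm sig}=PG,\qquad A_{\rm ref}=(1-P)G,\qquad G=\Delta(\tau)-\Delta(0)+\frac1{T_1}\int_0^\tau\Delta\,ds. \tag{7}$$

Whenever $G\ne0$, it follows that

$$P=\frac{A_{\rm sig}}{A_{\rm sig}+A_{\rm ref}}. \tag{8}$$

This identity is exact for any readout and any dynamics of the excited levels. For a short $e$–$f$ pulse the integral is negligible, $|G|$ is the readout contrast, and Eq. (8) is the formula of Jin *et al.* With the pump, the integral provides a gain of order $\tau/T_1$.

To estimate Eq. (8), we sample $S$ and $R$ at $s=0$, at $s=\tau$, and at a time drawn uniformly from $[0,\tau]$ for each shot. Shots are treated as independent. Each is charged an overhead $t_0$ for readout and return to the stationary state.

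**Theorem 2.** *Consider the three-level rate model with rates $r$, $\Gamma$, $W$ and $\Gamma_f$, where $\Gamma_f\ge\Gamma$ are fixed.*

*(a) Let the readout be diffusive with any fixed rate $\kappa>0$, and let the signal of $|f\rangle$ be at least that of $|e\rangle$. Suppose that $t_0=O(T_1\ln(1/P))$ and $W/[\Gamma\ln(1/P)]\to\infty$ as $P\to0$. Then the estimator (8) attains the quantum limit:*

$$\mathcal C=(1+o(1))\,\frac{T_1}{P}. \tag{9}$$

*(b) Let the readout be arbitrary, and possibly destructive. Suppose its mean is $0$ on $|g\rangle$, $1$ on $|f\rangle$ and in $[0,1]$ on $|e\rangle$, and its single-shot variance is at most $\sigma^2$ in every setting. If $\tau=\min(W/\Gamma_f,\Gamma/r)/(4\Gamma)$ is at least $\max(8/\Gamma,t_0)$, then*

$$\mathcal C\le\frac{200\,\sigma^2}{\Gamma P^2}\max\!\left(\frac{\Gamma_f}{W},\frac r\Gamma\right). \tag{10}$$

By Theorem 1, part (a) beats every two-level protocol by a factor that diverges as a power of $1/P$, and it uses no feedback. The cycle of Ref. [2] samples four settings equally and costs $8\sigma^2t_0/P^2$ for small $P$. In terms of the effective temperature, Eq. (9) reduces the growth of the cost from $e^{2E_{ge}/k_BT_{\rm eff}}$ to $e^{E_{ge}/k_BT_{\rm eff}}$.

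Part (b) matters even when $\kappa\gg\Gamma$, because transitions induced by the readout can then dominate the error. They are part of the arbitrary readout and do not bias Eq. (8). The bound falls as $1/W$ until it reaches the order $\sigma^2T_1/P$.

The gain also reduces a systematic error. Suppose the initial state differs from the assumed one by trace distance $\eta$, for instance through some population of $|f\rangle$. For mean outcomes in $[0,1]$, each of $S$ and $R$ changes by at most $\eta$. To first order, Eq. (8) then shifts by at most $2\eta(1+r\tau)/|G|$. The corresponding shift in the short-pulse method is of order $\eta$.

As an illustration, take $T_1=80\ \mu$s and $t_0=0.5$ ms from Ref. [2]. Assume $\Gamma_f=2\Gamma$ and $W=10\Gamma$, which is below one fifth of that experiment's cavity decay rate. Assume also a readout of $|f\rangle$ with the same noise as in that experiment. For small $P$,

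$$\Delta(s)=W\,\frac{e^{-\lambda_-s}-e^{-\lambda_+s}}{\lambda_+-\lambda_-},\qquad \lambda_\pm=\tfrac12\big(13\pm\sqrt{161}\big)\Gamma .$$

With $\tau=1$ ms this gives $G\approx4.4$, and Eq. (S10) below gives $\mathcal C\approx0.4\,\sigma^2t_0/P^2$. The projected run is about 20 times shorter than that of Ref. [2]. A factor of two of this comes from taking fewer reference shots.

Equation (6) is the assumption that an experiment must test. Any excitation of $|g\rangle$ caused by the pump adds to $r$. This, together with the cavity linewidth, limits how far a given device can follow Eq. (9). The method measures the stationary population, and does not measure a transient population left by an active reset.

In conclusion, we have found the optimal scaling of the time needed to measure a small residual population with a noisily monitored two-level qubit. Its exponent changes at $\kappa=\Gamma$ and always exceeds the quantum-limited value. Pumping to a third level closes the gap at any measurement rate, and requires one additional term in the standard Rabi population formula.

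## Supplementary Material

Throughout, $x=r/\Gamma=P/(1-P)$ and $\beta=\Gamma/\kappa$. A prime denotes $\partial/\partial\ln r$ at fixed $\Gamma$. Relative errors in $P$ and $r$ differ by the factor $1-P$.

### Filter equations

Additional dephasing, including that caused by inefficient detection, is a random rotation about the $z$ axis whose law is independent of $r$. Revealing this rotation to the observer cannot reduce the Fisher information. For the lower bound on the cost, we may therefore assume efficient detection and no additional dephasing.

For the conditional state $\rho$, put

$$p=\rho_{ee},\quad c=\rho_{eg},\quad m=p(1-p),\quad D=\det\rho=m-|c|^2,\quad K=2k(t).$$

Apart from the controls, the filter [15] obeys

$$\begin{aligned}
dp&=[r(1-p)-\Gamma p]\,dt+\sqrt K\,m\,dB,\\
dc&=-\left[\tfrac12(\Gamma+r)+\tfrac18K\right]c\,dt+\tfrac12\sqrt K(1-2p)c\,dB,\\
dD&=[\Gamma p^2+r(1-p)^2-(\Gamma+r+Km)D]\,dt+\sqrt K(1-2p)D\,dB.
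\end{aligned} \tag{S1}$$

The last line follows from the first two by Itô's formula.

We differentiate at fixed record $Y$, and hence at fixed controls, so that $(dB)'=-\sqrt K\,p'dt$. Define

$$N=p'^2+|c'|^2=\tfrac12\operatorname{Tr}\rho'^2,\qquad v=D'/D.$$

Since $D'=(1-2p)p'-2\operatorname{Re}(\bar cc')$, the Cauchy–Schwarz inequality gives $|D'|\le\sqrt N$.

The log-likelihood of the record is $\int\sqrt K\,p\,dY-\frac12\int Kp^2dt$, so the score is $\int\sqrt K\,p'dB$. The Fisher information for $\ln r$ is therefore

$$I(t)=\mathbb E\int_0^tKp'^2\,ds\le2\kappa\,\mathbb E\int_0^tN\,ds. \tag{S2}$$

Differentiating Eq. (S1), we find that the measurement terms contribute

$$\begin{aligned}
dp'&=-Kmp'\,dt+\sqrt K(1-2p)p'\,dB,\\
dc'&=-\tfrac K8\left[c'+4(1-2p)cp'\right]dt+\tfrac12\sqrt K\left[(1-2p)c'-2p'c\right]dB,\\
dv&=-2\sqrt K\,p'\,dB.
\end{aligned}$$

Their contribution to the drift of $N$ is $K[(1-2p)p'D'-mN-Dp'^2]$.

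Decay contributes

$$\dot p'=-\Gamma p',\qquad \dot c'=-\tfrac12\Gamma c',\qquad \dot D'=\Gamma(2pp'-D').$$

Excitation contributes the same expressions under $(\Gamma,p,p')\to(r,1-p,-p')$. Because $r'=r$, it also adds the sources $r(1-p)$, $-rc/2$ and $r[(1-p)^2-D]$ to $\dot p'$, $\dot c'$ and $\dot D'$, respectively.

### Lower bound under arbitrary feedback

We construct a nonnegative function that no control can increase, and whose drift bounds the integral in Eq. (S2).

Let $\vartheta=D\,d/dD$. Let $h(D)>0$ be smooth on $(0,1/4]$, with $0\le\vartheta h\le h$. Set

$$y=\frac h{1+h},\qquad F=Dy,\qquad \phi=\frac Dy,\qquad Z=\frac{D'}\phi=vy,$$

and define

$$V=4N+v^2F=4N+D'^2/\phi. \tag{S3}$$

With subscripts denoting derivatives in $D$,

$$F_D=y+\frac{\vartheta h}{(1+h)^2}\in[y,1],\qquad \phi_D=1+\frac{h-\vartheta h}{h^2}\ge1 .$$

The function $V$ is invariant under unitaries, and it vanishes initially and after a reset. Pure initial states cause no singularity. Indeed, the source $\Gamma p^2+r(1-p)^2$ in the equation for $D$ is at least $r\Gamma/(r+\Gamma)$. Solving that equation by variation of constants shows that $D$ is positive at all later times. A short time $s$ after preparation, $D$ is of order $s$ and $D'=O(s)$, so $V\to0$ as $s\to0$.

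We now compute the three contributions to the drift $\mathcal AV$. Measurement gives

$$K\left[4(1-2p)p'D'(1-F_D)-4mN-4(D-F)p'^2-v^2mDF_D\right]+\kappa\xi v^2D^2F_{DD},$$

where $\xi=k(1-2p)^2/\kappa\in[0,1]$. The term proportional to $K$ is at most $8\kappa\sqrt N\,|D'|/(1+h)$.

Decay gives

$$-\Gamma\left[4N+(2p'-pZ)^2+(\phi_D-1)p^2Z^2+v^2DF_D\right].$$

Excitation gives the analogous expression, which is at most $-r(\phi_D-1)(1-p)^2Z^2$. Its sources add

$$r\left[8(1-p)p'-4\operatorname{Re}(\bar cc')+2Z\big((1-p)^2-D\big)\right]\le10r\sqrt N+2r(1-p)^2|Z|.$$

Here we used $|c|^2\le m$ and $D|Z|\le|D'|\le\sqrt N$.

Suppose that a function $\Lambda(D)$ satisfies

$$\Lambda\le\beta h,\qquad \Lambda\le-(\vartheta+1)(\vartheta-\beta)h. \tag{S4}$$

We claim that

$$\xi DF_{DD}-\beta F_D\le-\frac{\Lambda}{(1+h)^2}. \tag{S5}$$

The left side is linear in $\xi$, so it suffices to check the endpoints. At $\xi=0$, use $F_D\ge h/(1+h)^2$. At $\xi=1$, the left side equals

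$$(\vartheta+1)(\vartheta-\beta)y=\frac{(\vartheta+1)(\vartheta-\beta)h-\beta h^2}{(1+h)^2}-\frac{2(\vartheta h)^2}{(1+h)^3},$$

which proves the claim.

We add the three contributions and use

$$\frac{8\kappa\sqrt N\,|D'|}{1+h}\le\Gamma N+\frac{16\kappa D'^2}{\beta(1+h)^2},\qquad 10r\sqrt N\le\Gamma N+25\Gamma x^2 .$$

The result is

$$\mathcal AV\le-2\Gamma N+25\Gamma x^2+\frac{\kappa v^2D\,(16D/\beta-\Lambda)}{(1+h)^2}+r(1-p)^2\left[2|Z|-(\phi_D-1)Z^2\right]. \tag{S6}$$

*Strong measurement, $\beta<1$.* Take $x\le1$, put $\epsilon=\beta(1-\beta)$, and choose

$$h=\frac{16}\epsilon\left(\frac{D^\beta}\beta-D+x^\epsilon D^{\beta-\epsilon}\right),\qquad \Lambda=\frac{16D}\beta+16x^\epsilon D^{\beta-\epsilon}.$$

Since $D^\beta\ge D$, we have $0\le\vartheta h\le\beta h$ and $\Lambda\le\beta h$. Also

$$-(\vartheta+1)(\vartheta-\beta)h=\frac{32D}\beta+16(1+\beta-\epsilon)x^\epsilon D^{\beta-\epsilon}\ge\Lambda,$$

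so Eq. (S4) holds. Moreover,

$$\phi_D-1\ge\frac{1-\beta}h,\qquad h\le\frac{32}{\beta\epsilon}\max(D,x)^\beta .$$

The last two terms of Eq. (S6) sum to at most

$$\Xi=r(1-p)^2\left[2|Z|-\frac{1-\beta}hZ^2\right]-\frac{16\kappa x^\epsilon D^{1+\beta-\epsilon}}{h^2}Z^2 .$$

For $D\le x$, we drop the final term and maximize over $Z$:

$$\Xi\le\frac{rh}{1-\beta}\le\frac{32\,\Gamma x^{1+\beta}}{\epsilon^2}.$$

For $D\ge x$, we bound the first term by $2r|Z|$ and maximize again:

$$\Xi\le\frac{r^2h^2}{16\kappa x^\epsilon D^{1+\beta-\epsilon}}\le\frac{64\,\Gamma}{\beta\epsilon^2}\,x^{2-\epsilon}D^{\beta-1+\epsilon}\le\frac{64\,\Gamma x^{1+\beta}}{\beta\epsilon^2}.$$

The last step uses $\beta-1+\epsilon=-(1-\beta)^2<0$. Since $\beta\epsilon^2\le1/16$, both cases give

$$\mathcal AV\le-2\Gamma N+\frac{66\,\Gamma x^{1+\beta}}{\beta\epsilon^2}.$$

Apply Itô's formula up to localizing stopping times. Use $V\ge0$, $V(0)=0$, and the fact that controls cannot increase $V$. Monotone convergence and Eq. (S2) then yield, for every protocol and every $t$,

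$$I(t)\le\frac{66}{\beta^4(1-\beta)^2}\,\Gamma t\,x^{1+\beta}. \tag{S7}$$

*Weak measurement, $\beta>1$.* Choose $h=aD$, with $a=16/[\beta(\beta-1)]$, and $\Lambda=16D/\beta$. Equation (S4) holds, and the third term of Eq. (S6) vanishes.

Now $|Z|\le a\sqrt N$. The excitation sources together are therefore at most

$$(10+2a)r\sqrt N\le\Gamma N+(5+a)^2\Gamma x^2 .$$

Hence $\mathcal AV\le-2\Gamma N+(5+a)^2\Gamma x^2$, and the same argument gives

$$I(t)\le(5+a)^2\kappa t\,x^2. \tag{S8}$$

The Cramér–Rao inequality turns Eqs. (S7) and (S8) into the lower bounds of Theorem 1. We have not optimized the constants.

### Protocols that attain the two-level bound

These protocols create no coherence. The qubit is then a classical jump process $n_t\in\{0,1\}$, observed with signal $\sqrt{2\kappa}\,n_t$ in unit white noise.

For any $\beta$, the time average $Y_t/(\sqrt{2\kappa}\,t)$ has cost

$$\mathcal C=\frac{1+4\kappa T_1P(1-P)}{2\kappa P^2}.$$

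This proves the upper bound for $\beta\ge1$. At $\beta=1$, the lower bound follows from Eq. (S7) by allowing a slightly larger $\kappa$.

Now let $\beta<1$ and $x\le1/32$. Fix a preliminary estimate $b\in[x,2x]$, put $z_0=2b\le1/8$, and repeat the following cycle:

1. Reset to $|g\rangle$ and wait for a time $1/\Gamma$.
2. Measure at rate $\kappa$, tracking $z_t=z_0\exp[\sqrt{2\kappa}\,Y_t-(\kappa+\Gamma)t]$, with $t$ and $Y_t$ counted from the start of this step.
3. Stop when $z$ reaches $b$ or $1$. Record a click if it reaches $1$.

Let $q_g$ and $q_e$ be the click probabilities given the state at the start of step 2. In state $g$, diffusion gives $z^\theta$ the drift $\kappa\theta(\theta-1-\beta)z^\theta$. In state $e$, diffusion together with loss at rate $\Gamma$ gives $\kappa(\theta-\beta)(\theta+1)z^\theta$.

Define

$$H_g=z^{1+\beta}+2xz^\beta,\qquad H_e=2z^\beta-z^{1+\beta}.$$

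Including the jumps, their drifts on $[b,1]$ are, respectively,

$$-2rz^\beta+r(H_e-H_g)\le0,\qquad -2z^\beta(\kappa z-\Gamma x)\le0 .$$

Both functions are nonnegative, and both are at least $1$ at $z=1$. Optional stopping gives

$$q_g\le2z_0^{1+\beta},\qquad q_e\le2z_0^\beta .$$

The probability of clicking before the first decay is the combination of $z^\beta$ and $z^{-1}$ that equals $0$ at $b$ and $1$ at $1$. Therefore

$$q_e\ge\frac{z_0^\beta-b^{1+\beta}/z_0}{1-b^{1+\beta}}\ge\tfrac12z_0^\beta .$$

The population after step 1 is $p_0=P(1-e^{-1-x})$. It satisfies $p_0\le x$ and $p_0'\ge x/2$.

Both $q_g$ and $q_e$ are nondecreasing in $r$ at fixed $b$. To see this, generate the jumps with Poisson clocks and keep the detector noise fixed. Adding excitation events can only raise $n_t$, and hence $z_t$, at all times.

The total click probability $q=(1-p_0)q_g+p_0q_e$ thus satisfies

$$q\le3z_0^{1+\beta},\qquad q'\ge p_0'(q_e-q_g)\ge\tfrac18xz_0^\beta,\qquad \frac q{q'^2}\le768\,x^{-1-\beta}. \tag{S9}$$

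It remains to bound the duration. The process $\ln z_t+2\kappa T_1n_t$ has constant drift $-(\kappa+\Gamma)+2\kappa P\le-\Gamma-\kappa/2$, and it stays at or above $\ln b$. By optional stopping, step 2 has mean duration at most

$$\frac{\ln2+2\kappa x/\Gamma}{\Gamma+\kappa/2}\le\frac{\ln2+4x}\Gamma<\frac1\Gamma .$$

The cycles are independent, and their mean length is at most $2/\Gamma$. We estimate $r$ by inverting $q$ at the observed click fraction. The central limit theorem and Eq. (S9) give $\mathcal C\le1536/(\Gamma x^{1+\beta})$. This completes the proof of Theorem 1. ∎

### Statistical error of the pumped protocol

Linearizing Eq. (8) gives the error $[(1-P)\delta A_{\rm sig}-P\delta A_{\rm ref}]/G$. The six sample means enter the numerator with the following absolute weights $w_j$:

- $1-P$ for $S(0)$ and $S(\tau)$;
- $P$ for $R(0)$ and $R(\tau)$;
- $P\tau/T_1=r\tau$ for each of the two randomly timed settings.

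Suppose setting $j$ has standard deviation at most $\sigma_j$ and mean duration $t_j$. We allot it a number of shots proportional to $w_j\sigma_j/\sqrt{t_j}$. The cost is then at most $(\sum_jw_j\sigma_j\sqrt{t_j})^2/(PG)^2$.

Let $\sigma_0$ and $\sigma_\tau$ bound the standard deviations for $S(0)$ and $S(\tau)$, and let $\sigma$ bound the other four. We obtain

$$\mathcal C\le\frac{\left[(1-P)\big(\sigma_\tau\sqrt{\tau+t_0}+\sigma_0\sqrt{t_0}\big)+2\sigma(P+r\tau)\sqrt{\tau+t_0}\right]^2}{(PG)^2}. \tag{S10}$$

We also need to know how well the pump holds an excitation. Start in $|e\rangle$. Let $E(s)$ be the probability of having reached $|g\rangle$ by time $s$, and let $u(s)$ be the probability of being in $|e\rangle$ without having done so. Then $\dot u\le-Wu+\Gamma_f$ and $\dot E=\Gamma u$, so

$$u(s)\le e^{-Ws}+\frac{\Gamma_f}W,\qquad E(s)\le\frac{\Gamma(1+\Gamma_fs)}W. \tag{S11}$$

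*Proof of Theorem 2(a).* Put $\ell=\ln(1/P)$ and $w=W/(\Gamma\ell)$. Choose

$$\tau=T_1\ell\sqrt{\min(w,\ell)} .$$

Then $T_1/\tau$, $t_0/\tau$, $r\tau$ and $\Gamma\Gamma_f\tau/W$ all tend to zero.

For the readout, keep the pump on and integrate the record for a time $t_m=4\ell/\kappa$, which is included in $t_0$. Output $1$ if the integral exceeds $\sqrt{2\kappa}\,t_m/2$, and $0$ otherwise. If the transmon stays in $|g\rangle$ throughout, or stays excited throughout, the Gaussian error probability is at most $e^{-\kappa t_m/4}=P$. Consequently,

$$m_g(s)\le P+r(s+t_m),\qquad m_e(s)\ge1-P-E(s+t_m).$$

By Eq. (S11), $\Delta(s)\to1$ uniformly on $[0,\tau]$. Equation (7) then gives $PG=(1+o(1))r\tau$.

The outcomes are binary, so we may take $\sigma=1/2$ and

$$\sigma_0^2=S(0)\le2P+rt_m=o(r\tau),\qquad \sigma_\tau^2=S(\tau)=S(0)+PG=(1+o(1))r\tau .$$

The reference terms in Eq. (S10) are negligible, because $P+r\tau=o(\sqrt{r\tau})$. The numerator is thus $(1+o(1))r\tau^2$, and $\mathcal C\le(1+o(1))/r$. Together with Eq. (2), this proves Eq. (9). ∎

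The allowed overhead is consistent with treating the shots as independent. For any fixed $j$, a wait of order $T_1\ell$ with the pump off brings every state within trace distance $P^j$ of the stationary state. A run of $M$ shots then differs from independent stationary shots by at most $MP^j$ in total variation. This can be made negligible whenever $M$ is polynomial in $1/P$.

*Proof of Theorem 2(b).* The hypotheses give $W\ge32\Gamma_f$, $\Gamma\Gamma_f\tau/W\le1/4$ and $r\tau\le1/4$. We have $m_e\ge1-u-E$ and $m_g\le rs$. Equation (S11) therefore gives

$$\Delta(s)\ge\frac{15}{16}-e^{-Ws}-\frac s{2\tau}\qquad(0\le s\le\tau).$$

In particular $\Delta(\tau)>0$, while $\Delta(0)\le1$. Since $1/T_1\ge\Gamma$ and $\Gamma\tau\ge8$,

$$G\ge\frac{11}{16}\Gamma\tau-\frac{33}{32}\ge\frac{\Gamma\tau}2 .$$

The bracket in Eq. (S10) is at most $\frac52\sigma\sqrt{2\tau}$. Hence $\mathcal C\le50\sigma^2/(\Gamma^2\tau P^2)$, which is Eq. (10). ∎
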